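# Fields with a generic multiplicative character: multiplicity, imaginaries, groups, and the real expansion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $0$. A subgroup of $K^\times$ is *generic* if its multiplicatively independent tuples are algebraically independent over $\mathbb Q$. A *character* of a field $F$ is a homomorphism $\chi:F^\times\to K^\times$, extended by $\chi(0)=0$. Put
$$G=\chi(F^\times),\qquad Q=K^\times/G,$$
and write $[t]$ for the class in $Q^r$ of $t\in(K^\times)^r$.

The theory ACFC describes the structures $(F,K;\chi)$ in which $F$ is algebraically closed, $\chi$ is injective and $G$ is generic. Its extension $\mathrm{ACFC}_p$ fixes $\operatorname{char}F=p\ge0$.

### Previous results

Hakobyan and Tran [HT] proved that $\mathrm{ACFC}_p$ is complete, decidable and $\omega$-stable. For $p>0$ it is the theory of $(\mathbb F_p^{\rm alg},\mathbb C;\chi)$ with $\chi$ injective. They also proved that Morley rank is definable in families of subsets of $K^n$. They left open:

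- the definable multiplicity property;
- the description of imaginaries and definable groups;
- a conjecture on pseudofinite fields, at the end of their §2;
- the expansion by a predicate for $\mathbb R$.

The closest other results concern different structures. For pairs $(K,G)$ with the Mann property, introduced in [DG], Göral [Gö] computed Morley and Lascar rank and described interpretable groups. There $G$ carries only its group structure, whereas in ACFC it carries a second field. For pairs of algebraically closed fields, see [MZ] for ranks, [P2, Zh] for imaginaries and [BM] for groups. D'Elbée [dE] weakly eliminated imaginaries for a generic additive subgroup by adding one quotient sort.

Two reducts of the real expansion have been axiomatized: the reals with a group of roots of unity [BZ], and $\mathbb F_p^{\rm alg}$ with the circular order induced by $\chi$ [Tr].

### New results

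We treat all four problems. To my knowledge the following theorems are new.

**Theorem A (rank and multiplicity).**

1. Morley rank equals Lascar rank for all types in $\mathrm{ACFC}_p^{\rm eq}$. Both are given by formula (1) of §5.
2. Morley rank *and degree* are definable, in all imaginary sorts and uniformly in the characteristic. That is, for each formula $\varphi(x,y)$ there is a finite partition of the $y$-sort by parameter-free formulas such that, across all models of ACFC, the rank and degree of $\varphi(x,b)$ depend only on the part containing $b$.

**Theorem B (imaginaries).** $\mathrm{ACFC}_p$ weakly eliminates imaginaries after adding the single sort $Q$. More precisely, for every imaginary $e$ there are $a\in K^n$ and $t\in(K^\times)^r$, with $t$ algebraically independent over $\mathbb Q(G,a)$, such that
$$e\in\operatorname{dcl}(a,[t]),\qquad (a,[t])\in\operatorname{acl}(e).$$
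The sort $Q$ cannot be omitted, even after naming parameters.

**Theorem C (groups).** Let $\Gamma$ be a connected group interpretable in a sufficiently saturated model of ACFC. There are algebraic groups $B$ over $F$ and $H$ over $K$, and definable surjective homomorphisms
$$\phi_1:\Gamma\to B(F),\qquad \phi_2:(\ker\phi_1)^0\to H(K),\qquad \phi_3:(\ker\phi_2)^0\to Q^r,$$
with $\ker\phi_3$ finite. Every infinite interpretable simple group is definably isomorphic to an algebraic group over $F$ or $K$. Every infinite interpretable field is definably isomorphic to $F$ or $K$.

**Theorem D (arbitrary fields).** For any field $F$ and any character with generic image, injective or not, $\operatorname{Th}(F,\ker\chi)$ determines $\operatorname{Th}(F,K;\chi)$. Consequently:

1. The conjecture of [HT] holds. If $F$ is pseudofinite and $\chi$ is injective with generic image, then $(F,K;\chi)$ is elementarily equivalent to an ultraproduct of the structures $(\mathbb F_q,\mathbb Q^{\rm alg};\chi_q)$, for any choice of injective characters $\chi_q$.
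2. The common theory of all $(\mathbb F_q,\mathbb C;\chi)$ with $\chi$ injective is decidable.

**Theorem E (the real expansion).** The common theory of all $(\mathbb F_p^{\rm alg},\mathbb C;\chi,\mathbb R)$, with $p$ prime and $\chi$ injective, is axiomatized by the theory $\mathrm{ACFC}^{\mathbb R}$ of §8 and is decidable. The corresponding theory with finite fields in place of $\mathbb F_p^{\rm alg}$ is undecidable.

### Background

From [HT] we use the following.

- Genericity of $G$ is expressed by a recursive set of sentences about $(K,G)$.
- $\mathrm{ACFC}_p$ is complete and $\omega$-stable.
- An inclusion of models $(F_0,K_0;\chi)\subseteq(F,K;\chi)$ is elementary if and only if $K_0$ and $\mathbb Q(G)$ are linearly disjoint over $\mathbb Q(\chi(F_0^\times))$.

We also use basic stability theory [P1, Po]. Algebraically closed fields eliminate imaginaries. Dimension and irreducibility of varieties are definable in families, uniformly in the characteristic.

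We write $\operatorname{td}$ for transcendence degree. The operators $\operatorname{acl}$ and $\operatorname{dcl}$ include imaginaries. The *real part* of a set is its intersection with $F\cup K$. Using $\chi$, we may treat all real tuples as tuples from $K$.

## 2. Closed pairs

**Lemma 2.1.** Let $G\le K^\times$ be generic.

(a) An isomorphism of generic groups extends to the fields they generate.

(b) Suppose $G/D$ is torsion-free. Then elements of $G$ multiplicatively independent over $D$ are algebraically independent over $\mathbb Q(D)$, and $\mathbb Q(G)/\mathbb Q(D)$ is regular.

(c) If $(K,G)$ is $\kappa$-saturated, with $\kappa$ infinite, then $\operatorname{td}(K/\mathbb Q(G))\ge\kappa$.

*Proof.* (a) A finitely generated subgroup is generated by a root of unity and an algebraically independent tuple. Roots of unity of the same order are conjugate over $\mathbb Q$.

(b) For the first assertion, adjoin a maximal multiplicatively independent subset of $D$. It follows that $\mathbb Q(G)$ is a directed union of purely transcendental extensions of $\mathbb Q(D)$.

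(c) By (b), applied to the torsion subgroup, $\mathbb Q(G)\cap\mathbb Q^{\rm alg}$ is abelian over $\mathbb Q$. Hence $x^\ell-2$ is irreducible over $\mathbb Q(G)$ for every odd prime $\ell$. For a finite tuple $b$, the algebraic closure of $\mathbb Q(G)$ in $\mathbb Q(G,b)$ has finite degree. So $x^\ell-2$ stays irreducible over $\mathbb Q(G,b)$ for large $\ell$. Thus, for any $A$, the partial type "$x$ is transcendental over $\mathbb Q(G,A)$" is finitely satisfiable. ∎

Through §6 we work in a monster model $\mathfrak M=(F,K;\chi)$ of $\mathrm{ACFC}_p$.

Let $M=(F_M,K_M)$ be a pair of small algebraically closed subfields, and put $G_M=\chi(F_M^\times)$. Call $M$ *closed* if $G_M\subseteq K_M$ and $K_M$ is algebraically independent from $\mathbb Q(G)$ over $\mathbb Q(G_M)$. By Lemma 2.1(b), this independence is equivalent to linear disjointness. So the closed pairs are exactly the small elementary submodels.

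For closed $M$ we have three properties.

**(C1)** Elements of $G$ multiplicatively independent over $G_M$ are algebraically independent over $K_M$. Thus $K_M\cap G=G_M$. Writing $G=G_M\times\Delta$, with $\Delta$ a $\mathbb Q$-vector space, the ring $K_M[G]$ is the group algebra $K_M[\Delta]$.

**(C2)** Every element of $\operatorname{Aut}(F/F_M)$ or of $\operatorname{Aut}(K/K_M(G))$ extends to an automorphism of $\mathfrak M$ over $M$. In the first case, extend to $K_M(G)$ by (C1), and then to $K$.

**(C3)** Let $F_1\supseteq F_M$ be small and algebraically closed, and put $G_1=\chi(F_1^\times)$. If $\operatorname{td}(a/K_M(G_1))=\operatorname{td}(a/K_M(G))$, then $(F_1,K_M(G_1,a)^{\rm alg})$ is closed. This is transitivity of algebraic independence.

## 3. Types of real tuples

Let $M$ be closed and $a\in K^n$. A *frame* for $a$ over $M$ is a tuple $g\in G^m$ of minimal length such that the ideal of $a$ over $K_M(G)$ is defined over $K_M(g)$. Since $G/G_M$ is torsion-free, a frame is multiplicatively independent over $G_M$.

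**Lemma 3.1.**

(a) There are only countably many frames modulo $G_M^m$.

(b) If $g$ is a frame and $F_1=F_M(\chi^{-1}g)^{\rm alg}$, the real part of $\operatorname{acl}(Ma)$ is the closed pair $(F_1,K_M(G_1,a)^{\rm alg})$.

(c) The real part of any small algebraically closed subset of $\mathfrak M^{\rm eq}$ is closed.

*Proof.* (a) Let $g,g'$ be frames, and put $D=G_M\langle g\rangle$ and $D'=G_M\langle g'\rangle$. Representatives of $D/(D\cap D')$ lie in distinct cosets of $D'$. By (C1) they are linearly independent over $K_M(D')$. So $K_M(D)$ and $K_M(D')$ are linearly disjoint over $K_M(D\cap D')$, and this last field contains the field of definition of the ideal.

By minimality, $(D\cap D')/G_M$ has rank $m$. Hence, modulo $G_M$, the tuple $g'$ lies in the $\mathbb Q$-span of $g$.

(b) The set of frames is small and $Ma$-invariant, so $g\in\operatorname{acl}(Ma)$. The displayed pair is therefore contained in $\operatorname{acl}(Ma)$. It is an elementary submodel by (C3).

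(c) Let $F_0$ be the algebraic closure of the prime field. The pair
$$M_0=\big(F_0,\ \mathbb Q(\chi(F_0))^{\rm alg}\big)$$
is closed and lies in $\operatorname{acl}(\emptyset)$. The real part in question is a directed union of elementary submodels obtained from (b) over $M_0$. ∎

An irreducible Zariski closed set $C\subseteq(F^\times)^m$ is *free* if no nontrivial Laurent monomial is constant on it. A pair $(C,V)$ is *admissible* if:

- $C\subseteq(F^\times)^m$ is free;
- $V\subseteq(K^\times)^m\times K^n$ is Zariski closed and projects dominantly to $(K^\times)^m$;
- $V^{(N)}=\{(x,y):(x_1^N,\dots,x_m^N,y)\in V\}$ is irreducible for every $N\ge1$.

Put $d=\dim V-m$. Suppose the pair is defined over $M$. A *generic point* over $M$ is a point $(g,a)\in V$ such that $g\in\chi(C)$, the point $\chi^{-1}g$ is generic in $C$ over $F_M$, and $\operatorname{td}(a/K_M(G))=d$.

**Lemma 3.2.**

(a) The generic points of an admissible pair over $M$ exist and form one complete type over $M$.

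(b) Let $g$ be a frame for $a$. Let $C$ be the locus of $\chi^{-1}g$ over $F_M$, and $V$ the locus of $(g,a)$ over $K_M$. Then $(C,V)$ is admissible, with generic point $(g,a)$.

*Proof.* Let $V$ be irreducible, dominant and defined over $K_M$. Let $g\in G^m$ be multiplicatively independent over $G_M$, and choose coordinatewise $N$-th roots $g_N\in G^m$ of $g$.

The map $V^{(N)}\to V$ is finite étale, so every component of $V^{(N)}$ dominates the torus. Hence $V^{(N)}$ is irreducible exactly when the fibre $V_g$ is irreducible over $K_M(g_N)$. By (C1), $K_M(G)$ is a directed union of purely transcendental extensions of the fields $K_M(g_N)$. Therefore
$$\text{all }V^{(N)}\text{ are irreducible}\iff V_g\text{ is irreducible over }K_M(G).$$

In (b), the right-hand side holds by the definition of a frame, and the remaining assertions are immediate.

In (a), existence follows from Lemma 2.1(c). Given two generic points, (C2) lets us assume that they have the same $g$. Their second coordinates are then generic points of $V_g$ over $K_M(G)$. These are conjugate under $\operatorname{Aut}(K/K_M(G))$. ∎

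Definability of freeness is used in [Tr]. The idea of testing a single pullback appears in [Za].

**Lemma 3.3.** Freeness and admissibility are definable in algebraic families, uniformly in $p$.

*Proof.* Let $C$ be irreducible. Let $C_j$ be the closure of the $j$-fold product $C\cdots C$, with $C_0=\{1\}$. We claim that $C$ is free if and only if $\dim C_m=m$.

A monomial constant on $C$ is constant on $C_m$. Conversely, suppose $\dim C_m<m$. Then $\dim C_j=\dim C_{j+1}<m$ for some $j<m$. So $cC_j=C_{j+1}$ for all $c\in C$. Thus $C$ lies in a coset of the stabilizer of $C_j$, a proper algebraic subgroup, and is not free.

Now let $\ell$ bound the number of geometric components of all fibres $V_x$ in the family. Suppose $V$ is irreducible and dominant. Let $k=K(x)$ be the function field of the torus, and let $k'$ be its algebraic closure in $K(V)$. Then $[k':k]\le\ell$.

The extension $k(x^{1/N})/k$ is Galois with group $(\mathbb Z/N)^m$. So $V^{(N)}$ is irreducible if and only if $k'\cap k(x^{1/N})=k$. Every subextension of degree at most $\ell$ lies in $k(x^{1/\ell!})$. It therefore suffices to test $N=\ell!$. ∎

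## 4. Imaginaries

Call $y$ a *weak code* for $e$ if $e\in\operatorname{dcl}(y)$ and $y\in\operatorname{acl}(e)$. This relation is transitive. We use two standard facts about tori.

**(T1)** An algebraic subgroup of $(K^\times)^s$ of codimension $r$ is the kernel of a surjective monomial map $\pi:(K^\times)^s\to(K^\times)^r$. Since $G$ is divisible, $\pi(G^s)=G^r$.

**(T2)** In an algebraically closed field, the set of translates of a variety by a torus has a code $c$ in the field. By model completeness, some translate is defined over the algebraic closure of $c$.

**Proposition 4.1.** Every imaginary has a weak code in some $K^n\times Q^r$.

*Proof.* **Step 1: reduction to an orbit.** Choose a saturated closed $M$ of size $\aleph_1$ with $e\in M^{\rm eq}$. Write $e=f(a)$, where $f$ is $\emptyset$-definable and the real tuple $a$ is independent from $M$ over $e$. Let $g$ be a frame for $a$, with admissible pair $(C,V)$.

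The group $G^m$ acts on admissible pairs by
$$h(C,V)=(\chi^{-1}(h)C,\ hV),$$
where $h$ translates the torus coordinates of $V$. Let $\epsilon\in M^{\rm eq}$ code the orbit of $(C,V)$.

Suppose $\sigma\in\operatorname{Aut}(M)$ fixes $\epsilon$. Then $\sigma(C,V)=h(C,V)$ with $h\in G_M^m$, and $(hg,a)$ is a generic point of this pair. By Lemma 3.2(a), $\sigma$ fixes $\operatorname{tp}(a/M)$, and hence fixes $e$. Thus $e\in\operatorname{dcl}(\epsilon)$.

Suppose instead that $\sigma$ fixes $\operatorname{acl}(e)$ pointwise. By stationarity it fixes $\operatorname{tp}(a/M)$, so it extends to an automorphism of $\mathfrak M$ fixing $a$. This extension sends $g$ to a frame for $a$. By Lemma 3.1(a), there are only countably many possibilities for $\sigma\epsilon$. Saturation gives $\epsilon\in\operatorname{acl}(e)$.

**Step 2: fixing $C$.** The set of translates of $C$ is $\epsilon$-definable. By (T2), after translating $(C,V)$ we may assume that $\ulcorner C\urcorner\in\operatorname{acl}(\epsilon)$.

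Let $S$ be the stabilizer of $C$. Its identity component is the image of a monomial map $\mathbb G_m^s\to\mathbb G_m^m$. The same monomials make $(K^\times)^s$ act on the torus coordinates of $V$. Let $\epsilon_1$ code the orbit $G^sV$.

An automorphism fixing $\epsilon$ and $C$ preserves the orbit $\chi(S)V$, which is a finite union of $G^s$-orbits. So $(\ulcorner C\urcorner,\epsilon_1)$ is a weak code for $\epsilon$.

**Step 3: fixing $V$.** By (T2), the orbit $(K^\times)^sV$ contains some $V_0$ with $\ulcorner V_0\urcorner\in\operatorname{acl}(\epsilon_1)$. Write $V=uV_0$. Apply (T1) to the stabilizer of $V_0$, obtaining $\pi$. Then
$$u'V_0\in G^sV\iff[\pi(u')]=[\pi(u)].$$
Hence $(\ulcorner V_0\urcorner,[\pi(u)])$ is a weak code for $\epsilon_1$. Codes of varieties are real tuples, so the proof is complete. ∎

The next lemma shows that, over the real part, the only relations among elements of $Q$ are multiplicative.

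**Lemma 4.2.** Let $E\subseteq\mathfrak M^{\rm eq}$ be small and algebraically closed, with real part $M$. Suppose $[t]\in E$ and $t$ is multiplicatively independent over $K_M^\times G$. Then $t$ is algebraically independent over $K_M(G)$.

*Proof.* Put $\Sigma=\operatorname{Aut}(\mathfrak M/E)$ and $\Omega=K_M(G)^{\rm alg}$. An element of $K$ with small $\Sigma$-orbit belongs to $K_M$.

Suppose the locus $W$ of $t$ over $\Omega$ is a proper subvariety of the torus. Apply (T1) to its stabilizer and replace $t$ by $\pi(t)$. This preserves the hypotheses. So we may assume that $t$ is nonempty and $W$ has trivial stabilizer.

For $\sigma\in\Sigma$ we have $\sigma t=h_\sigma t$, with $h_\sigma$ a tuple from $G$. Hence $\sigma W=h_\sigma W$. The set of all translates of $W$ is therefore $\Sigma$-invariant. By (T2), $W=uW_0$ with $W_0$ defined over $K_M$.

The tuple $u$ is unique. So it lies in $\Omega$ and satisfies $\sigma u=h_\sigma u$. Thus $t/u$ is fixed by $\Sigma$ and lies in $K_M$. We conclude that $t$ lies in $\Omega$.

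Let $n$ and $v$ be the degree and the norm of $t_1$ over $K_M(G)$. Then $\sigma v=h_{\sigma,1}^nv$, and so $t_1^n/v\in K_M$.

Write $v=P/R$ in lowest terms in $K_M[G]$. This expression exists and is unique up to a common factor in $K_M^\times G$. Indeed, by (C1) this ring is a directed union of Laurent polynomial rings, and the inclusions are flat, so they preserve coprimality.

It follows that each $\sigma\in\Sigma$ maps the support of $P$, a finite subset of $G/G_M$, to a translate of itself. The set of ratios of elements of this support is therefore $\Sigma$-invariant. Its preimage in $G$ is small, so it lies in $K_M\cap G=G_M$.

Hence the support is a singleton, and $P\in K_M^\times G$. The same holds for $R$. Then $t_1^n\in K_M^\times G$, a contradiction. ∎

**Lemma 4.3.** Let $N$ be closed and let $t$ be algebraically independent over $K_N(G)$. Then the real part of $\operatorname{acl}(N,[t])$ is $N$. If $[u]\in\operatorname{acl}(N,[t])$, some positive power of $u$ lies in $K_N^\times G\langle t\rangle$.

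*Proof.* Choose a tuple $h$ from $G$, of the same length as $t$, multiplicatively independent over $G_N$. By (C3), both $(F_N,K_N(t)^{\rm alg})$ and $(F_N,K_N(ht)^{\rm alg})$ are elementary submodels. Each contains a representative of $[t]$. The tuple $(t,ht)$ is algebraically independent over $K_N$, so they intersect in $N$. This proves the first assertion.

For the second, choose the representative $u$ in $K_N(t)^{\rm alg}$ and apply Lemma 4.2 to $(t,u)$. ∎

**Proof of Theorem B.** We prove the statement over an arbitrary small set $A$. Let $(a,[u])$ be a weak code for $e$, and let $N$ be the real part of $\operatorname{acl}(Ae)$. Choose a maximal subtuple $u'$ of $u$ that is multiplicatively independent over $K_N^\times G$.

The group $K_N^\times G$ is divisible and contains all roots of unity. So, for a suitable coordinatewise root $t$ of $u'$, there are $b_i\in K_N^\times$ with $u_i\in b_iG\langle t\rangle$.

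Since $G$ is divisible, the $n$-torsion of $Q$ is finite for each $n$. Thus $[t]\in\operatorname{acl}([u'])$, and $(a,b,[t])$ is a weak code for $e$ over $A$. By Lemma 4.2, $t$ is algebraically independent over $K_N(G)$.

Finally, let $M$ be closed and $t$ transcendental over $K_M(G)$. Then $[t]\notin M^{\rm eq}$, while $\operatorname{acl}(M,[t])$ has real part $M$. So $[t]$ has no real weak code over $M$. ∎

## 5. Rank and multiplicity

For closed $M$ and an imaginary $e$, define
$$\delta(e/M)=\operatorname{td}\big(\{u\in K^\times:[u]\in\operatorname{acl}(Me)\}\big/K_M(G)\big),$$
$$\rho(e/M)=\omega\cdot\delta(e/M)+\operatorname{td}\big(F\cap\operatorname{acl}(Me)\big/F_M\big).\tag{1}$$
Both depend only on $\operatorname{acl}(Me)$. For any tuples $a,t$,
$$\delta(a,[t]/M)=\operatorname{td}(a,t/K_M(G)).$$
Indeed, by Lemma 3.1(b), some elementary submodel containing $M,a,t$ has its $K$-part inside $K_M(G,a,t)^{\rm alg}$.

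A *cell* is a set
$$X=\{(g,a)\in V: g\in\chi(C),\ \dim V_g\le d\}\times Q^r,$$
where $(C,V)$ is admissible and $d=\dim V-m$. Put
$$\alpha(X)=\omega\cdot(d+r)+\dim C.$$
A point $(g,a,[t])$ is *generic over $M$* if $(g,a)$ is generic and $t$ is algebraically independent over $K_M(G,a)$.

By Lemma 3.2 and (C2), the generic points form a complete type. As $M$ grows these types cohere to an invariant global type, so they are nonforking extensions of one another.

Theorem B over $M$ and Lemma 3.2(b) give:

> **(∗)** Every imaginary has a weak code over $M$ that is a generic point of a cell over $M$.

**Lemma 5.1.** Let $X$ be a cell over $M$ and $z\in X$. Then $\rho(z/M)\le\alpha(X)$, with equality exactly when $z$ is generic.

*Proof.* Write $z=(g,a,[t])$. Since $\dim V_g\le d$, we have $\delta(z/M)\le d+r$.

Suppose equality holds. Then $\operatorname{td}(a/K_M(g))=\operatorname{td}(a/K_M(G))=d$, and $t$ is algebraically independent over $K_M(G,a)$. By (C3) and Lemma 4.3,
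$$F\cap\operatorname{acl}(Mz)=F_M(\chi^{-1}g)^{\rm alg}.\tag{2}$$
This field has transcendence degree at most $\dim C$ over $F_M$, with equality exactly when $\chi^{-1}g$ is generic in $C$. ∎

**Proposition 5.2.** We have $\operatorname{RM}(e/M)=U(e/M)=\rho(e/M)$. Each cell $X$ has Morley rank $\alpha(X)$ and degree $1$.

*Proof.* We induct on $\alpha=\rho(e/M)$, for all $M$ simultaneously. By (∗), assume that $e=(g,a,[t])$ is generic in a cell $X$.

Over an $\aleph_0$-saturated closed extension of $M$, all types in $X$ but one have Morley rank less than $\alpha$. This follows from Lemma 5.1 and induction. So $\operatorname{RM}(X)\le\alpha$, with degree $1$ if equality holds.

Since $U\le\operatorname{RM}$, it remains to show that $U(e/M)\ge\alpha$. An extension with smaller $\rho$ is not generic, so it forks. By induction it suffices, for each $\beta<\alpha$, to find a closed $M'\supseteq M$ with $\beta\le\rho(e/M')<\alpha$.

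Suppose $\dim C>0$. Choose a coordinate $\gamma$ of $\chi^{-1}g$ transcendental over $F_M$. Let $M'$ be the real part of $\operatorname{acl}(M\gamma)$. Then $K_{M'}$ is algebraic over $K_M(G)$, so $\delta$ is unchanged. By (2) over $M'$, the ordinal $\rho(e/M')$ is the predecessor of $\alpha$.

Suppose $\dim C=0$ and $d+r>0$. Choose a coordinate $x$ of $(a,t)$ transcendental over $K_M(G)$. Given $k$, choose $h\in G^k$ with $\chi^{-1}h$ algebraically independent over $F_M$. Choose $c_1,\dots,c_k$ algebraically independent over $K_M(G,a,t)$, and put
$$c_0=x-\sum_{i=1}^k c_ih_i.$$
The tuple $c=(c_0,\dots,c_k)$ is algebraically independent over $K_M(G)$. So $M'=(F_M,K_M(c)^{\rm alg})$ is closed, and $\delta(e/M')=d+r-1$.

By linear independence of $c$ over $\mathbb Q(G)$, the tuple $h$ is the unique element of $G^k$ with $[c_0+\sum c_ih_i]=[x]$. Hence $h\in\operatorname{dcl}(M'e)$, and
$$\omega\cdot(d+r-1)+k\le\rho(e/M')<\alpha.$$
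As $k$ is arbitrary, we are done. ∎

**Proof of Theorem A.** Part 1 follows by taking a nonforking extension to a model.

For part 2, let $Y_b$ be a member of a definable family, with rank $\alpha$ and degree $k$. We find a formula, true of $b$, that forces this rank and degree in every model of ACFC. Compactness then gives the finite partition. We induct on $\alpha$; the case of the empty set is trivial.

Take a closed $M$ over which $b$ is defined. Apply (∗) to the $k$ types of rank $\alpha$ over $M$ in $Y_b$. We obtain cells $X_i$ with $\alpha(X_i)=\alpha$, and definable maps sending their generic points to realizations of these types.

Each generic point is algebraic over $M$ and its image, and the $k$ types are distinct. So, after restricting the maps, we have $M$-definable sets $X_i'\subseteq X_i$, maps $f_i:X_i'\to Y_b$, and an integer $\ell$ such that:

1. all fibres of the $f_i$ have at most $\ell$ elements;
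2. the images $f_i(X_i')$ are pairwise disjoint;
3. the sets $X_i\setminus X_i'$ and $Y_b\setminus\bigcup_i f_i(X_i')$ have rank less than $\alpha$.

Let $c$ list the parameters used. Conditions 1 and 2 are first-order. By induction, a formula true of $(b,c)$ forces condition 3. By Lemma 3.3, a formula true of $c$ forces each $X_i$ to be a cell with $\alpha(X_i)=\alpha$.

Let $\theta(y,c)$ be the conjunction of these formulas, together with the assertion that the $f_i$ are maps from subsets of $X_i$ into $Y_y$. Suppose $\theta(b',c')$ holds in some model of ACFC. By Proposition 5.2, each corresponding $X_i'$ has rank $\alpha$ and degree $1$. So does its image under a finite-to-one definable map. Hence $Y_{b'}$ has rank $\alpha$ and degree $k$. The required formula is $\exists c\,\theta(y,c)$. ∎

## 6. Groups

We use the group-configuration method, as in [BM, Gö]. Over a closed $M$, write $F_e$ and $K_e$ for the intersections of $\operatorname{acl}(Me)$ with $F$ and $K$. Write $\sim$ for interalgebraicity over $M$.

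**Lemma 6.1.** Let $e,e'$ be independent over $M$.

(a) $F_{e,e'}=(F_eF_{e'})^{\rm alg}$.

(b) If $F_e=F_{e'}=F_M$, then $K_{e,e'}=(K_eK_{e'})^{\rm alg}$.

(c) If $e,e'$ are generic in $Q^r$, then $(e,e')$ is generic in $Q^{2r}$.

*Proof.* We may assume that $e=(g,a,[t])$ and $e'=(g',a',[t'])$ are generic in cells. Choose the representative $t'$ so that $e$ is independent from $(g',a',t')$ over $M$. Then $e$ remains generic over the closed pair these generate over $M$. Hence
$$\operatorname{td}(a,t,a',t'/K_M(G))=d+r+d'+r'.$$
This gives (c).

Put $F_1=F_M(\chi^{-1}g,\chi^{-1}g')^{\rm alg}$. By (C3), the pair $(F_1,K_M(G_1,a,a')^{\rm alg})$ is closed. By Lemma 4.3 it is the real part of $\operatorname{acl}(M,e,e')$. This gives (a) and (b). ∎

The next lemma is Ziegler's stabilizer argument [Zi].

**Lemma 6.2.** Let $\Gamma,H$ be connected $M$-definable groups, and let $a,b$ be independent generics of $\Gamma$. Suppose $a',b'\in H$, with $a'$ generic, satisfy
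$$a'\in\operatorname{acl}(M,a),\qquad b'\in\operatorname{acl}(M,b),\qquad a'b'\in\operatorname{acl}(M,ab).$$
Then there are a finite normal subgroup $Z\le H$ and an $M$-definable surjective homomorphism $\phi:\Gamma\to H/Z$ with $\phi(a)\sim a'$.

*Proof.* The elements $x=(a,a')$, $y=(b,b')$ and $xy$ are pairwise independent over $M$. Let $q_x,q_y,q_{xy}$ be their global nonforking types, and let $S$ be the left stabilizer of $q_{xy}$.

Every $x_1\equiv_Mx$ satisfies $x_1q_y=q_{xy}$, so it lies in $Sx$. This coset is therefore $M$-definable. Since $q_xy=q_{xy}$, the group $S$ also stabilizes $q_x$. So $q_x$ is the generic type of $Sx$.

Choose an $M$-point $x_0\in Sx$. Both coordinates of $xx_0^{-1}\in S$ are generic, so $S$ projects onto $\Gamma$ and onto $H$. Thus $Z=\{z:(1,z)\in S\}$ is normal in $H$.

If $z\in Z$ is independent from $x$, then $(a,za')\equiv_M x$. So $z\in\operatorname{acl}(Ma)$, and hence $z\in M^{\rm eq}$. Therefore $Z$ is finite, and $S$ induces the required homomorphism. ∎

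We use the group configuration theorem for algebraically closed fields, together with algebraicity of definable groups ([P1, Ch. 5, §4], [Po, Ch. 4]), in the following form.

> Let $k$ be an $\aleph_1$-saturated algebraically closed field. Place six finite tuples at the points of a complete quadrilateral. Suppose each point on a line is algebraic over $k$ and the other two, and noncollinear triples are independent over $k$. For any line $(x,y,z)$ there are a connected algebraic group over $k$ and independent generic points $x',y'$ such that $x,y,z$ are interalgebraic over $k$ with $x',y',x'y'$ respectively.

**Lemma 6.3.** Let $\Gamma$ be connected and defined over an $\aleph_1$-saturated $M$, with generic $a$. Let $L=F$, or let $L=K$ and assume $F_a=F_M$. There is an $M$-definable surjective homomorphism $\phi$ from $\Gamma$ to an algebraic group over $L$ such that every generic $n$ of $(\ker\phi)^0$ satisfies $F_n=F_M$ and $L_n=L_M$.

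*Proof.* Take independent generics $a,b,x$. To each $y\in\{a,b,ab,x,bx,abx\}$ attach a transcendence basis of $L_y$ over $L_M$. It is finite, by (∗) and Lemmas 3.1 and 4.3.

By Lemma 6.1, these bases form a group configuration in the field $L$, with lines
$$(a,b,ab),\quad(b,x,bx),\quad(a,bx,abx),\quad(ab,x,abx).$$
We obtain a connected algebraic group $H$ and points $a',b'$ such that $a',b',a'b'$ generate $L_a,L_b,L_{ab}$ over $L_M$, up to algebraic closure.

By (1) and (C2), $H(L)$ has a unique type of maximal rank. It is the Zariski generic type over $F_M$ when $L=F$, and over $K_M(G)$ when $L=K$. The point $a'$ realizes it; for $L=K$ this is because $(F_M,K_a)$ is closed. Lemma 6.2 now gives $\phi:\Gamma\to(H/Z)(L)$ with $L_a=L_M(\phi(a))^{\rm alg}$.

Let $n$ be generic in $(\ker\phi)^0$ over $Ma$, and let $M'$ be the real part of $\operatorname{acl}(M\phi(a))$. Then $na$ is generic in $\Gamma$ over $M$, and $\phi(na)=\phi(a)$. Moreover, $na$ has maximal rank over $Ma$ in this $M'$-definable fibre of $\phi$. So $a$ and $na$ are independent over $M'$.

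Neither $a$ nor $na$ adds elements of $F$ or $L$ to the algebraic closure of $M'$. By Lemma 6.1 over $M'$, neither does the pair. Hence $F_n$ and $L_n$ lie in $M'\subseteq\operatorname{acl}(Ma)$. As $n$ and $a$ are independent over $M$, both lie in $M$. ∎

**Proof of Theorem C.** Apply Lemma 6.3 with $L=F$, and then to $(\ker\phi_1)^0$ with $L=K$. This gives $\phi_1$ and $\phi_2$.

Let $a,b$ be independent generics of $(\ker\phi_2)^0$. The algebraic closure of each over $M$ has real part $M$. By (∗), we have $a\sim u$, $b\sim v$ and $ab\sim w$, with $u,v,w$ generic in some $Q^r$.

Write $Q$ additively. Lemmas 6.1(c) and 4.3 give
$$nw=A_1u+A_2v+c,$$
where $n\ge1$, the $A_i$ are integer matrices, and $c\in M^{\rm eq}$.

If a nonzero integer row $\lambda$ satisfied $\lambda A_1=0$, then $n\lambda w$ would lie in $\operatorname{acl}(M,b)\cap\operatorname{acl}(M,ab)=M^{\rm eq}$. This contradicts genericity of $w$. So $A_1$ is nonsingular, and likewise $A_2$.

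Since $Q$ has finite torsion of each order, $a'=A_1u+c$ satisfies $a'\sim a$ and is generic. Apply Lemma 6.2 with $b'=A_2v$. We obtain a surjection onto $Q^r/Z$. Its kernel is finite, because a generic point is algebraic over its image. Composing with multiplication by $|Z|$ gives $\phi_3$.

An infinite simple group is connected and nonabelian. So for such a group either $\phi_1$ is an isomorphism, or $\phi_1$ is trivial and $\phi_2$ is an isomorphism.

An infinite interpretable field $L$ is algebraically closed by Macintyre's theorem. Hence $\mathrm{PGL}_2(L)$ is simple, and so definably isomorphic to an algebraic group over $F$ or $K$. The diagonal and upper unitriangular subgroups are centralizers, and the action of the first on the second recovers $L$. Thus $L$ is definably isomorphic to a field definable in the pure field $F$ or $K$. By Poizat's theorem [Po, Ch. 4], such a field is definably isomorphic to the ambient field. ∎

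## 7. Arbitrary fields

**Proof of Theorem D.** Suppose $(F,\ker\chi)\equiv(F',\ker\chi')$. Replace both two-sorted structures by special models of the same uncountable strong limit cardinality $\kappa$. Their image groups remain generic.

The structures $(F,\ker\chi)$ and $(F',\ker\chi')$ are now isomorphic. An isomorphism between them induces $G\cong G'$. By Lemma 2.1(a), it therefore induces $\mathbb Q(G)\cong\mathbb Q(G')$.

A special model is the union of an elementary chain of $\lambda^+$-saturated models, for $\lambda<\kappa$. Algebraic independence over $\mathbb Q(G)$ is preserved in elementary extensions. So by Lemma 2.1(c), both $K/\mathbb Q(G)$ and $K'/\mathbb Q(G')$ have transcendence degree $\kappa$. The isomorphism therefore extends to $K\cong K'$, proving the first assertion.

Ax [Ax] proved that every pseudofinite field is elementarily equivalent to an ultraproduct of the fields $\mathbb F_q$. The corresponding ultraproduct of characters is injective with generic image. This gives part 1.

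For part 2, consider the recursive theory of injective characters with generic image on arbitrary fields. By the first assertion and compactness, every sentence is equivalent modulo this theory to a sentence about $F$. Such a sentence can be found by enumerating proofs. The theory of finite fields is decidable [Ax]. ∎

## 8. The real expansion

The theory $\mathrm{ACFC}^{\mathbb R}$ says the following of $(F,K;\chi,R)$.

1. $(F,K;\chi)\models\mathrm{ACFC}$, the subfield $R$ is real closed, and $K=R(\sqrt{-1})$.
2. $G$ is contained in the unit circle $\mathbb S$.
3. For every free $C\subseteq(F^\times)^m$ and every Zariski closed $C'\subsetneq C$, the set $\chi(C\setminus C')$ is dense in $\mathbb S^m$.

By Lemma 3.3 this is a recursive first-order theory. Call the structures $(\mathbb F_p^{\rm alg},\mathbb C;\chi,\mathbb R)$ with $\chi$ injective *standard*.

The character-sum idea in the next lemma is due to Tran [Tr].

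**Lemma 8.1.** Standard structures satisfy $\mathrm{ACFC}^{\mathbb R}$.

*Proof.* Only axiom 3, with $m\ge1$, needs proof. Over an extension field, two independent generic points of $C$ lie on an irreducible curve in $C$ [Mu, §6]. This curve is free and is not contained in $C'$. By Lemma 3.3 and model completeness, such a curve exists over $\mathbb F_p^{\rm alg}$. So we may assume that $C$ is a curve over some $\mathbb F_q$ and that $C'$ is finite.

We use Weil's bound in the following form [Pe]. If $u$ is a nonconstant unit on $C$, and $\lambda$ is a character of $\mathbb F_{q^k}^\times$ whose order exceeds the degree of $u$, then
$$\sum_{x\in C(\mathbb F_{q^k})}\lambda(u(x))=O_{C,u}(q^{k/2}).$$

The restriction of $\chi$ has order $q^k-1$. So the bound applies to each nontrivial monomial $u$ for large $k$. Also $|C(\mathbb F_{q^k})|\sim q^k$. By Weyl's criterion, the sets $\chi(C(\mathbb F_{q^k}))$ become equidistributed in $\mathbb S^m$. ∎

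The *core* of a model is the pair $M_0$ from Lemma 3.1(c), with the induced structure.

**Proposition 8.2.** Models of $\mathrm{ACFC}^{\mathbb R}$ with isomorphic cores are elementarily equivalent.

*Proof.* Assume both models are $\aleph_1$-saturated. Consider isomorphisms between countable closed pairs $M$ for which $K_M$ is stable under conjugation. For such a pair, $R_M=R\cap K_M$ is real closed and $K_M=R_M(i)$. Cores are such pairs. We show that these isomorphisms form a back-and-forth system. Real and imaginary parts are taken with respect to corresponding choices of $i$.

*Adding $\alpha\in F$.* Put $F_1=F_M(\alpha)^{\rm alg}$. We seek an extension of the given field embedding to $F_1$ that preserves all semialgebraic conditions over $R_M$ on the values of $\chi$. By saturation it suffices to satisfy finitely many field conditions and semialgebraic conditions.

The nonzero elements involved lie in $F_M^\times\langle\gamma\rangle$, for some $\gamma\in(F_1^\times)^m$ multiplicatively independent over $F_M^\times$. Express them as monomials in $\gamma$. The locus $C$ of $\gamma$ over $F_M$ is free, and the field conditions hold on a nonempty Zariski open subset of $C$.

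The semialgebraic conditions define a subset of $\mathbb S^m$ containing $\chi(\gamma)$. By (C1), this tuple is algebraically independent over $K_M$. The subset therefore has dimension $m$, and so has nonempty interior.

Freeness and having nonempty interior transfer to the other model, by quantifier elimination for algebraically closed and real closed fields. Axiom 3 there satisfies all the conditions at once.

The resulting map extends to real closures, and hence to $K_M(G_1)^{\rm alg}$. This field is stable under conjugation because $\bar g=g^{-1}$ for $g\in G$. Both enlarged pairs are closed by (C3).

*Adding $x\in R$.* If $x$ is algebraic over $K_M(G)$, finitely many steps of the first kind suffice.

Otherwise, realize the cut of $x$ in the other model by an element transcendental over the corresponding field $K_{M'}(G')$. To see that this is possible, note that Lemma 2.1(c) gives one such element $y\in R'$. Every interval $(u,v)$ with endpoints in $R_{M'}$ then contains another, namely $u+(v-u)/(1+y^2)$. Now apply saturation. Extend to real closures and use (C3) again. ∎

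**Proposition 8.3.** $\mathrm{ACFC}^{\mathbb R}$ axiomatizes the common theory of the standard structures.

*Proof.* In positive characteristic, every core is isomorphic to the core of a standard structure, so Proposition 8.2 applies.

Consider a model with $\operatorname{char}F=0$, and fix $i$. Its core is determined by the field diagram of $F_0=\mathbb Q^{\rm alg}$ and the semialgebraic conditions over $\mathbb Q$ on $\chi(F_0)$. By compactness and Proposition 8.2, it suffices to satisfy finitely many of these conditions in a standard structure.

The nonzero elements involved lie in $\langle\zeta,\gamma_1,\dots,\gamma_m\rangle$, where $\zeta$ is a root of unity and $\gamma$ is multiplicatively independent. Regard $\xi=\chi(\zeta)$ as a complex root of unity. Since $\chi(\gamma)$ is algebraically independent, the semialgebraic conditions hold on $\{\xi\}\times O$ for some nonempty open subset $O$ of the standard torus $\mathbb S^m$.

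Reduce modulo primes of $\mathbb Q(\zeta,\gamma)$ with residue characteristic tending to infinity. The field conditions eventually hold in the residue field $\mathbb F_q$, and the reduction $\tilde\zeta$ has the same order as $\zeta$. Let $\Lambda$ be the set of injective characters of $\mathbb F_q^\times$ sending $\tilde\zeta$ to $\xi$. It is a single nonempty orbit of $\operatorname{Gal}(\mathbb Q(\mu_{q-1})/\mathbb Q(\xi))$.

Fix $0\ne\nu\in\mathbb Z^m$. Let $A\in\mathbb Q(\xi)$ be the average of $\lambda(\tilde\gamma^\nu)$ over $\lambda\in\Lambda$, and let $\eta$ be one of these values. The order of $\eta$ tends to infinity, since $\gamma^\nu$ is not a root of unity.

Let $\tau$ be the normalized trace to $\mathbb Q$. On a primitive $N$-th root of unity it takes the value $\mu(N)/\varphi(N)$. So for each fixed $j$,
$$\tau(A\xi^j)=\tau(\eta\xi^j)\longrightarrow0.$$
The trace form on the fixed field $\mathbb Q(\xi)$ is nondegenerate, so $A\to0$.

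By Weyl's criterion, eventually some $\lambda\in\Lambda$ satisfies $\lambda(\tilde\gamma)\in O$. Finally, $\lambda$ extends to an injective character of $\mathbb F_q^{\rm alg}$: take any injective character and compose it with a suitable Galois automorphism. ∎

**Proof of Theorem E.** It remains to prove the two decision statements.

*Algebraic closures.* By Proposition 8.3 the theory is recursively enumerable. We enumerate its complement.

Let $P\in\mathbb F_p[x]$ be the minimal polynomial of a generator of $\mathbb F_{p^n}^\times$. Let $\theta_{p,P}$ say that $\operatorname{char}F=p$ and that some root $\alpha$ of $P$ satisfies
$$\chi(\alpha)=\exp\big(\pm2\pi i/(p^n-1)\big).$$
These sentences can be listed effectively, and each holds in some standard structure. Each determines $\chi$ on $\mathbb F_{p^n}$ up to field automorphisms and complex conjugation.

In a standard structure, choose a true sentence of this form for each degree $n!$. Each implies the earlier ones. Together they determine the core, by compactness of $\operatorname{Aut}(\mathbb F_p^{\rm alg})\times\{\pm1\}$.

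By Proposition 8.2 and compactness, a sentence fails in some standard structure exactly when its negation follows from $\mathrm{ACFC}^{\mathbb R}$ and a single $\theta_{p,P}$. This condition is recursively enumerable, so the theory is decidable.

*Finite fields.* Hrushovski [Hr] proved an analogous undecidability result for additive characters. Fix $n$, let $q$ be large and odd, and put $\gamma=\chi^{-1}(e^{2\pi i/(q-1)})$. The set
$$I=\{\gamma^j:|j|\le4^n\}$$
is defined in $\mathbb F_q^\times$ by an inequality $\operatorname{Re}\chi(x)\ge c$.

By Weil's bound for the quadratic character, each pattern of squares and nonsquares among the elements $x+b$, for $x\in I$, occurs for $q/2^{|I|}+O_n(\sqrt q)$ values of $b$. So every subset of $I$ has the form $\{x\in I:x+b\text{ is a square}\}$.

Put $A=\{\gamma^{4^j}:0\le j<n\}$. The map $(x,y)\mapsto xy^2$ embeds $A^2$ into $I$. Hence every binary relation on $A$ has the form $xy^2\in E$ for some $E\subseteq I$.

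Thus fixed formulas, as $q$ and their parameters vary, define exactly the finite structures with one binary relation, up to isomorphism. Trakhtenbrot's theorem gives undecidability. ∎
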